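# Contracting Wires: A Short Proof of the Wire Substitution Law

Claude

*Autonomous unpublished manuscript*

## Abstract

AWπ is an asynchronous π-calculus, due to Sakayori, Sangiorgi, Castellan and Clairambault, in which a channel has separate input and output ends and an input end has at most one owner. Its central law states that composition with a wire acts as a substitution, up to barbed congruence. This is what makes its processes into a category. For input names, the existing proof goes through a translation into internal processes, a labelled bisimilarity with its congruence theory, and an induction on types. We give a short proof that uses only reductions. In a closed process, an unguarded wire joins two channels, which may be merged. The input and output cases of the law are the same merge, and differ only in how the resulting channel is named. A context lemma extends this to all contexts. The proof also covers linear types, tuples and sums.

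## 1 Introduction

A *wire*, or forwarder, is a process $a\hookrightarrow b \;=\; !a(x).\overline b x$ that passes on to $b$ whatever it receives at $a$. If processes are composed by parallel composition and restriction, wires are the natural candidates for identities. They are identities when attaching a wire to a name has the same effect as replacing that name:

$$(\nu \breve b)(\hat b\leftrightarrow a \mid P)\;\cong\; P\{a/b\}. \tag{1}$$

Here the restriction binds $b$ together with the other end $\hat b$ of its channel, and the wire points in the direction dictated by the polarity of $a$.

In ordinary π-calculi, law (1) fails for barbed congruence when $a$ is an input name, because the wire may take a message away from another receiver. Sakayori, Sangiorgi, Castellan and Clairambault [7] introduced AWπ, where there is no other receiver, and proved (1) for both polarities. This *wire substitution law* is the main theorem on which their categories of processes rest.

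The proof in [7] separates the polarities. For output names it is a structural induction, using laws imported from the π-calculus. For input names it first treats the case in which $P$ is a single output. That case justifies a translation into processes that emit only fresh names. A labelled bisimilarity is then defined on those processes and proved to be preserved by restriction and parallel composition, and hence sound. Finally the law is obtained by a bisimulation up-to, inside an induction on types.

We show that none of this machinery is needed for (1). In a *closed* process, every input name that is ready for use is bound by a restriction. An unguarded wire therefore has a channel of its own upstream: nobody else can receive on it. That channel can be *contracted*, by deleting it along with the wire and redirecting its senders to the target of the wire. The two cases of (1) are then as follows.

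- If $a$ is an output name, the wire leads from the channel of $b$ to $a$. Contraction replaces $b$ by $a$, which is the law.
- If $a$ is an input name, the wire leads from the channel of $a$ to the channel of $b$. Contraction removes the channel of $a$. We then α-convert the channel of $b$ to the names just freed, which again gives the law.

Wires under prefixes are handled by waiting until they become unguarded.

The output case and the technique of context lemmas are well known. Following the output case by an α-conversion also occurs in [7], in the proof for a single output. Our contribution is to see that this step, taken in a closed process as soon as the wire is unguarded, proves the whole input case. We use the definitions of [7] but none of its results.

**Plan of the paper.**

1. Sections 2 and 3 recall the calculus and its reduction semantics. Two routine syntactic lemmas are proved in Appendix A.
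2. Section 4 states the law, and Section 5 proves it.
3. Section 6 extends the proof to linear types, tuples and sums.
4. Section 7 derives the identity laws for the category of processes.

## 2 Syntax

### Grammar

Processes, values and types are given by

$$P ::= \mathbf 0 \;\mid\; P|Q \;\mid\; \overline b v \;\mid\; a(x).P \;\mid\; !a(x).P \;\mid\; (\nu a,b)P$$

$$v ::= a \mid \star \qquad\qquad T ::= \mathsf iT\mid \mathsf oT\mid \mathsf{unit}.$$

Every name has a type, and $\star$ has type $\mathsf{unit}$. Names of type $\mathsf iT$ are *I-names* and names of type $\mathsf oT$ are *O-names*. We consider only sorted processes:

- in $\overline bv$ we have $b:\mathsf oT$ and $v:T$;
- in an input, replicated or not, we have $a:\mathsf iT$ and $x:T$;
- in $(\nu a,b)P$ we have $a:\mathsf iT$ and $b:\mathsf oT$.

The restriction binds both names and *connects* them; each is the *companion* of the other. We identify α-convertible processes and keep bound names distinct from each other and from free names. Substitutions respect types.

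Some O-names $\omega$ are *success names*, which are never bound. A process is *closed* if it has no other free names.

**Notations.** We write $(\nu\tilde c)$ for a sequence of restrictions, and $(\nu\breve b)$ for a restriction binding $b$ and its companion $\hat b$, whichever of them is the I-name. Likewise $a\leftrightarrow b$ is whichever of $a\hookrightarrow b$ and $b\hookrightarrow a$ is sorted. A subterm is *guarded* if it lies in the body of an input, replicated or not.

### Types

The judgement $\Delta\vdash P$ of [7] adds two constraints to sorting. The rule for parallel composition divides the I-names of $\Delta$ between its premises. The rule for replication types the body with only O-names and the parameter. Hence every typable process is well typed in the following sense, and this is all we use.

**Definition 1.** A process is *well typed* if

- **(U1)** in each subterm $P|Q$, no I-name is free in both $P$ and $Q$;
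- **(U2)** in each subterm $!a(x).P$, no I-name other than $x$ is free in $P$.

A *program* is a closed, well-typed process.

## 3 Reduction Semantics

Structural congruence $\equiv$ is the least congruence that makes $|$ associative and commutative with unit $\mathbf 0$, lets restrictions commute, and satisfies

$$(\nu a,b)\mathbf 0\equiv\mathbf 0,\qquad P\mid(\nu a,b)Q\equiv(\nu a,b)(P\mid Q)\quad\text{if } a,b\notin\mathrm{fn}(P).$$

Reduction is the closure under parallel composition, restriction and $\equiv$ of

$$\begin{aligned}(\nu a,b)(a(x).P\mid\overline bv\mid Q)&\longrightarrow(\nu a,b)(P\{v/x\}\mid Q),\\ (\nu a,b)(!a(x).P\mid\overline bv\mid Q)&\longrightarrow(\nu a,b)(!a(x).P\mid P\{v/x\}\mid Q).\end{aligned}$$

We write $\Longrightarrow$ for zero or more reductions and $\longrightarrow^+$ for one or more. The *barb* $M{\downarrow_\omega}$ holds if $M$ has an unguarded output at $\omega$, and $M{\Downarrow_\omega}$ means $M\Longrightarrow{\downarrow_\omega}$.

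A *thread* is an output, an input or a replicated input. A *standard form* is a process $(\nu\tilde c)(G_1|\cdots|G_n)$ in which the $G_i$ are threads. An input thread and an output thread can *fire* if their subjects are connected in $\tilde c$; the result is given by the two rules above.

**Lemma 2 (Standard forms).** *Every process $M$ is structurally congruent to a standard form. For any such form, the barbs of $M$ are given by its output threads, and the reducts of $M$ are, up to $\equiv$, the results of firing two of its threads.*

**Lemma 3 (Preservation of typing).**

1. *If $P$ is well typed and $v$ is not an I-name free in $P$, then $P\{v/x\}$ is well typed.*
2. *If $M$ is a program and $M\equiv M'$ or $M\longrightarrow M'$, then $M'$ is a program.*

**Definition 4.** *Barbed bisimilarity* $\approx$ is the largest symmetric relation on closed processes such that, whenever $M\approx N$:

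1. $M{\downarrow_\omega}$ implies $N{\Downarrow_\omega}$;
2. $M\longrightarrow M'$ implies $N\Longrightarrow N'$ with $M'\approx N'$.

For $\Delta\vdash P$ and $\Delta\vdash Q$, *barbed congruence* $P\cong_\Delta Q$ holds if $C[P]\approx C[Q]$ for every context $C$ that is closing for $\Delta$.

A context is *closing for* $\Delta$ if it is typable in an environment of success names, when its hole is typed by $\Delta$ and possibly further O-names. In particular $C[P]$ is then a program. The hole may lie under any prefixes, including replicated ones.

## 4 Algebraic Laws

A *wire pair* is a pair of processes

$$L=(\nu\breve b)(\hat b\leftrightarrow a\mid P),\qquad R=P\{a/b\},$$

where $a$ has the type of $b$, $a\notin\{b,\hat b\}$, and $\hat b\notin\mathrm{fn}(P)$.

**Theorem 5 (Wire substitution law).** *If $(L,R)$ is a wire pair typable under $\Delta$, then $L\cong_\Delta R$.*

Written out for each polarity, the theorem says:

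$$(\nu\hat b,b)(\hat b\hookrightarrow a\mid P)\cong_\Delta P\{a/b\}\qquad\text{for an O-name }a,\tag{2}$$

$$(\nu b,\hat b)(a\hookrightarrow\hat b\mid P)\cong_\Delta P\{a/b\}\qquad\text{for an I-name }a.\tag{3}$$

The same equations hold for the variants of barbed congruence in [7] that fix some connections in advance, since these test with fewer contexts.

Taking $P=\overline cb$ gives the law for free outputs. In [7] it is a prerequisite of the theorem; here it is just an instance.

**Corollary 6.** *For $a$ of either polarity, $(\nu\breve b)(\hat b\leftrightarrow a\mid\overline cb)\cong_\Delta\overline ca$.*

**Example 7.** Condition (U1) cannot be dropped. Take $P=\mathbf 0$ in (3), and the context

$$C=(\nu a,\hat a)\big([\cdot]\mid\overline{\hat a}\star\mid a(x).\overline\omega\star\big).$$

In $C[L]$, which violates (U1), the wire may take the message, after which $\omega$ is unreachable. In $C[R]$, the barb $\omega$ always remains reachable.

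## 5 Proof Techniques

### 5.1 Expansion and a context lemma

A wire only adds steps to a computation. The following preorder, a barbed form of expansion [1, 10], records this.

**Definition 8.** A relation $\mathcal R$ on programs is an *expansion* if, whenever $M\mathrel{\mathcal R}N$:

1. if $M\longrightarrow M'$, then $M'\mathrel{\mathcal R}N$, or $N\longrightarrow N'$ with $M'\mathrel{\mathcal R}N'$;
2. if $N\longrightarrow N'$, then $M\longrightarrow^+M'$ with $M'\mathrel{\mathcal R}N'$;
3. $M{\downarrow_\omega}$ implies $N{\downarrow_\omega}$, and $N{\downarrow_\omega}$ implies $M{\Downarrow_\omega}$.

We write $\gtrsim$ for the largest expansion.

Structural congruence is an expansion, and expansions compose. So $\gtrsim$ is a preorder that contains $\equiv$ on programs. An expansion together with its converse satisfies the clauses of Definition 4, so ${\gtrsim}\subseteq{\approx}$.

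**Lemma 9 (Context lemma).** *Let $\mathcal L$ be a set of pairs of processes such that, for all $(L,R)\in\mathcal L$:*

- **(C1)** *$(L\{v/x\},R\{v/x\})\in\mathcal L$ for every substitution;*
- **(C2)** *$\mathrm{fn}(R)\subseteq\mathrm{fn}(L)$, and $R$ is well typed if $L$ is;*
- **(C3)** *$(\nu\tilde c)(L|S)\gtrsim(\nu\tilde c)(R|S)$ whenever the left-hand side is a program.*

*Then $C[L]\gtrsim C[R]$ whenever $(L,R)\in\mathcal L$ and $C[L]$ is a program.*

*Proof.* Write $M\rhd N$ if $N$ is obtained by replacing some disjoint subterms $L$ of $M$ by corresponding $R$, with each $(L,R)\in\mathcal L$. Write $M\rhd_gN$ if, in addition, all the replaced subterms are guarded. By (C1), $\rhd$ is preserved by substitutions. By (C2), a replacement turns a program into a program. Let $\mathcal R$ be the composite relation $\gtrsim\,\rhd_g\,\equiv$ on programs.

(A) *If $M$ is a program and $M\rhd N$, then $M\mathrel{\mathcal R}N$.* Perform the unguarded replacements one at a time. Up to $\equiv$, each is an instance of (C3). The remaining replacements are guarded.

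(B) *If $K$ is a program and $K\rhd_gN$, then $K$ and $N$ have the same barbs, and a step of either is matched by one step of the other, with reducts $K'\mathrel{\mathcal R}N'$.* Indeed, $K$ and $N$ have standard forms that differ only in the bodies of inputs, and corresponding bodies are related by $\rhd$. So the barbs agree and the same pairs of threads can fire. Since $\rhd$ is preserved by substitutions, the results of firing are related by $\rhd$. Now apply (A).

We show that $\mathcal R$ is an expansion; the lemma then follows from (A). Let $M\gtrsim K\rhd_g\,\equiv N$, and note that ${\gtrsim}\,\mathcal R\subseteq\mathcal R$.

- Suppose $M\longrightarrow M'$. If $M'\gtrsim K$, then $M'\mathrel{\mathcal R}N$. Otherwise $K\longrightarrow K'$ with $M'\gtrsim K'$, and (B) gives $N\longrightarrow N'$ with $K'\mathrel{\mathcal R}N'$. Hence $M'\mathrel{\mathcal R}N'$.
- Suppose $N\longrightarrow N'$. Then (B) gives $K\longrightarrow K'$ with $K'\mathrel{\mathcal R}N'$. So $M\longrightarrow^+M'\gtrsim K'$, and $M'\mathrel{\mathcal R}N'$.
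- The clause on barbs holds for $M$ and $K$, and $K$ has the same barbs as $N$. ∎

### 5.2 Proofs of the algebraic laws

The next lemma is the only place where we examine how a wire runs.

**Lemma 10 (Contraction).** *If $q\ne p'$ and the left-hand side is a program, then*

$$(\nu\tilde c)(\nu p,p')(p\hookrightarrow q\mid Q)\;\gtrsim\;(\nu\tilde c)\,Q\{q/p'\}.$$

*Proof.* Call the two sides $M$ and $N$, and let $\sigma=\{q/p'\}$. By (U1), $p\notin\mathrm{fn}(Q)$. Thus $N$ is closed, and it is well typed by Lemma 3(1).

We show that the pairs $(M,N)$ of this shape, taken up to $\equiv$, form an expansion. After moving restrictions into $\tilde c$, we may assume that $Q$ is a parallel composition of threads $G_i$. The threads of $N$ are then the $G_i\sigma$. The only subjects changed by $\sigma$ are those of outputs at $p'$.

Since no $G_i$ is an input at $p$, the steps of $M$ are of two kinds.

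- (a) The wire *forwards* a thread $\overline{p'}v$, turning it into $\overline qv$. This leaves $Q\sigma$ unchanged, so $N$ need not move.
- (b) Two threads $G_i,G_j$ fire along a connection in $\tilde c$, turning $Q$ into $Q'$. Then $G_i\sigma,G_j\sigma$ fire along the same connection, turning $Q\sigma$ into $Q'\sigma$.

In both cases the new pair has the same shape, and consists of programs by Lemma 3(2). Also, every barb of $M$ is a barb of $N$.

Conversely, a step or a barb of $N$ uses one output thread $G_j\sigma$. If the subject of $G_j$ is $p'$, let $M$ first forward it; by (a), this does not change $N$. The subject of the output is now the same in $M$ and $N$. So $M$ has the same barb, or can perform the corresponding step (b). ∎

**Lemma 11 (Unguarded wires).** *Wire pairs satisfy (C3).*

*Proof.* Let $M=(\nu\tilde c)(L|S)$ be a program. The bound names $b,\hat b$ of $L$ are not free in $S$.

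If $a$ is an O-name, we contract the channel of $b$:

$$M\equiv(\nu\tilde c)(\nu\hat b,b)(\hat b\hookrightarrow a\mid P\mid S)\;\gtrsim\;(\nu\tilde c)(P\{a/b\}\mid S).$$

If $a$ is an I-name, it is not a success name. As $M$ is closed, $\tilde c$ consists of a restriction $(\nu a,\hat a)$ and some others, $\tilde d$. We contract the channel of $a$:

$$\begin{aligned}M&\equiv(\nu\tilde d)(\nu b,\hat b)(\nu a,\hat a)(a\hookrightarrow\hat b\mid P\mid S)\\&\gtrsim(\nu\tilde d)(\nu b,\hat b)\big((P\mid S)\{\hat b/\hat a\}\big)\\&=(\nu\tilde d)(\nu a,\hat a)(P\{a/b\}\mid S)\;\equiv\;(\nu\tilde c)(R\mid S).\end{aligned}$$

The equality is the α-conversion of $b,\hat b$ to $a,\hat a$. It is legal because $a$ is not free in $P|S$, by (U1), and $\hat a$ has just been substituted away. Renaming $\hat b$ to $\hat a$ undoes that substitution, because $\hat b$ is not free in $P|S$. Renaming $b$ to $a$ affects only $P$. ∎

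*Proof of Theorem 5.* We apply Lemma 9 to the set of all wire pairs.

For (C1), a substitution $\sigma$ that avoids $b,\hat b$ sends the wire pair built from $a$ and $P$ to the one built from $a\sigma$ and $P\sigma$.

For (C2), we have $\mathrm{fn}(R)\subseteq\mathrm{fn}(L)$ because $\hat b\notin\mathrm{fn}(P)$. If $L$ is well typed and $a$ is an I-name, then $a\notin\mathrm{fn}(P)$ by (U1). So for either polarity, Lemma 3(1) shows that $R$ is well typed.

Condition (C3) is Lemma 11. Therefore

$$C[L]\gtrsim C[R]\quad\text{whenever }C[L]\text{ is a program.}\tag{4}$$

This includes every context closing for $\Delta$, and ${\gtrsim}\subseteq{\approx}$. ∎

**Remark 12.** Statement (4) is stronger than Theorem 5, since it gives an expansion in every context. Moreover, the proof contains no induction on types, so it remains valid if recursive types are allowed.

## 6 Extended Calculus

The categories of [7] are built in a larger calculus. It adds base types, products, sums, and linear (more precisely, affine) input and output channel types. Values include constants, tuples and injections, and there are two new reductions:

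$$\mathsf{let}\ (\tilde x)=(\tilde v)\ \mathsf{in}\ P\longrightarrow P\{\tilde v/\tilde x\},\qquad \mathsf{case}\ \mathsf{in}_i\,v\ \mathsf{of}\ (x_1.P_1,\;x_2.P_2)\longrightarrow P_i\{v/x_i\}.$$

A wire between linear names is not replicated: it is $p(x).\overline qx$.

The *copyable* types are those built from base types and non-linear output types by products and sums. Call a name *exclusive* if its type is not copyable. In particular, I-names and linear names are exclusive.

The extended typing rules enforce (U2) for all exclusive names. They also enforce the following form of (U1): no exclusive name is free in two *parts* of the same construct. The parts are:

- the two sides of a parallel composition;
- the components of a tuple;
- the subject and the value of an output;
- the subject and the body of a linear input;
- the value inspected by a $\mathsf{let}$ or $\mathsf{case}$, and its continuations taken together.

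We read Definition 1 accordingly.

**Theorem 13.** *Statement (4), and hence Theorem 5, holds in the extended calculus.*

*Proof.* There are three changes to make.

*Typing.* In Lemma 3(1), assume that $v$ satisfies (U1) and that none of its exclusive names is free in $P$. If $x$ is not exclusive, $v$ has no exclusive names. Otherwise these names appear in $P\{v/x\}$ exactly where $x$ appeared in $P$. A violation of (U1) or (U2) by one of them would therefore come from a violation by $x$ in $P$.

Every reduction substitutes values that meet this assumption, by (U1); for a tuple we substitute the components one after another. So Lemma 3(2) follows as in Appendix A. In checking (C2), and that the right-hand side of Lemma 10 is well typed, read "exclusive name" for "I-name".

*New threads.* We count $\mathsf{let}$ and $\mathsf{case}$ as threads that fire alone, and their continuations as guarded. In step (B) of Lemma 9, corresponding threads inspect the same value, so they fire together. In Lemma 10, replacing a name by a name does not change the outermost constructor of a value. So $G_i$ fires alone exactly when $G_i\sigma$ does, and these are further steps of kind (b), matched in both directions. Values of channel type are still names, so (C1) is unaffected.

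*Linear wires.* In Lemma 10, add $\equiv$ to the candidate expansion. Only step (a) changes. If $Q\equiv\overline{p'}v\mid Q_0$, forwarding consumes the wire and yields

$$(\nu\tilde c)(\nu p,p')(\overline qv\mid Q_0).$$

Since $p'$ is exclusive, it is free in neither $v$ nor $Q_0$, and $p$ is not free there either. This process is therefore structurally congruent to $N$. So $N$ still need not move, and after forwarding $M$ can copy any step or barb of $N$. Lemma 11 follows as before. ∎

## 7 A Category of Processes

In the category $\mathbf{Proc}$ of [7], objects are sequences of channel types, and morphisms are processes up to barbed congruence and renaming of the interface. Composition is parallel composition followed by restriction, and is associative by $\equiv$. Identities are parallel compositions of wires. Both identity laws are instances of the following.

**Corollary 14.** *Let $b_1,\dots,b_n$ be distinct channel names, and let the $a_i$ and $\hat b_i$ be distinct and fresh. If both sides are typable under $\Delta$, then*

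$$(\nu\breve b_1)\cdots(\nu\breve b_n)\big(P\mid\hat b_1\leftrightarrow a_1\mid\cdots\mid\hat b_n\leftrightarrow a_n\big)\cong_\Delta P\{\tilde a/\tilde b\}.$$

*Proof.* Put $P_0=P$ and $P_i=(\nu\breve b_i)(\hat b_i\leftrightarrow a_i\mid P_{i-1})$. The left-hand side is structurally congruent to $P_n$. In any closing context, apply (4) $n$ times, starting with the innermost wire. ∎

## 8 Related Work

The calculus and Theorem 5 are due to [7]. The closest precedent for our argument is also there, in the proof of Corollary 6 for I-names (Appendix E of the arXiv version). That proof uses a barbed bisimulation up to expansion tailored to a single output. Once the output has been consumed, it applies the replication theorems, the law for O-names and an α-conversion. Lemma 11 uses the last two of these steps for an arbitrary $P$, without waiting for any communication. We do not revisit the other results of [7], such as the labelled characterisation of barbed congruence or the relative Seely structure.

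Forwarders were studied by Honda and Yoshida [3]. Law (2) belongs to the theory of the Localised π-calculus [5] and of i/o types [11], and relays play the same role in the Join calculus [2]. Lemma 10 is a version of this familiar fact for closed processes. Sakayori and Tsukada identified the conflict between forwarders as identities and the usual behavioural equivalences [8], and resolved it by changing the operational semantics [9].

Context lemmas go back to Milner [6]; see [11] for the π-calculus. Treating guarded and unguarded occurrences separately is a standard way to prove them, used for instance by Jeffrey and Rathke [4]. Expansion comes from Arun-Kumar and Hennessy [1], and its use in up-to arguments from Sangiorgi and Milner [10]. The last part of the proof of Lemma 9 is an argument of that kind.

## A Additional material for Section 3

*Proof of Lemma 2.* Extruding the unguarded restrictions of $M$ and listing its unguarded threads gives a standard form. Applying an axiom of $\equiv$ anywhere in $M$ can only:

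- permute the restrictions or the threads;
- add or remove a restriction whose names are unused;
- replace the body of a thread by a congruent one.

None of these changes the barbs. Since $\equiv$ is preserved by substitutions, none changes the results of firing up to $\equiv$. So all standard forms of $M$ agree on both.

The two reduction axioms are firings, and a firing of $M$ induces one of $M|Q$ and of $(\nu a,b)M$. By induction on derivations, every reduction is a firing up to $\equiv$. Conversely, given a firing, move its restriction innermost and its two threads to the front, and apply the relevant axiom. ∎

*Proof of Lemma 3.* (1) If $v$ is an I-name, the substitution renames $x$ to a name not free in $P$. Otherwise it involves no I-names. In both cases (U1) and (U2) are preserved.

(2) The axioms of $\equiv$ preserve free names. They also preserve (U1): for an iterated parallel composition it says that the components are pairwise disjoint on I-names, and scope extrusion involves only names absent from the component that enters the scope. Condition (U2) is preserved because the bodies keep their free names.

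For a reduction, Lemma 2 lets us write $M\equiv(\nu\tilde c)(G\mid\overline bv\mid S)$, where $G$ is $a(x).P$ or $!a(x).P$ and fires with $\overline bv$. If $v$ is an I-name, then by (U1) it is free in neither $G$ nor $S$. So $P\{v/x\}$ is well typed, by (1).

An I-name free in $P\{v/x\}$ is either $v$ or free in $G$, and hence is not free in $S$. If $G$ is replicated, (U2) shows that it can only be $v$, so it is not free in $G$ either. Thus the reduct is well typed. It is closed because reduction creates no free names. ∎
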